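\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathbf{D}}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}

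\begin{document}
\title{A derived version of the Joyal--Tierney theorem. Applications to submersions and to Masuoka's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Modules descend along a homomorphism of commutative rings exactly when it is pure. We prove the corresponding theorem for unbounded derived categories and for ring spectra: extension of scalars along $R\to S$ is comonadic if and only if some tensor power of the fibre of $R\to S$ maps to $R$ by a phantom map. The same criterion holds for noncommutative rings when $S$ has finite flat dimension over $R$, and it can fail otherwise. Over a quasi-excellent ring of finite Krull dimension, the commutative algebras that satisfy it are exactly the universal submersions, whether finitely generated or not.
\end{abstract}

\section*{Introduction}

In \cite{GM}, J. G\'omez-Torrecillas and B. Mesablishvili extended to bicategories a theorem of A. Masuoka \cite{Mas}, itself a noncommutative form of the isomorphism between the relative Picard group of a ring extension $R\to S$ and its first Amitsur cohomology group (see also \cite{GM2}). Their result rests on one hypothesis: extension of scalars must be comonadic, that is, $R\to S$ must be an effective descent morphism. They verify it under flatness and purity, and under separability. For ordinary modules over commutative rings it is known exactly when the hypothesis holds. By a theorem of Olivier and of Joyal and Tierney \cite{Ol,JT,Me}, it holds if and only if $R\to S$ is pure. For noncommutative rings, purity as a map of bimodules is sufficient \cite{JaT}.

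For unbounded derived categories and for modules over ring spectra, only sufficient conditions have been available, to our knowledge. Let $I$ be the fibre of a map $R\to S$ of commutative rings. Descent is effective if $S$ is faithfully flat \cite[Appendix D.6]{SAG}. It is also effective if $S$ is \emph{descendable} in the sense of Mathew \cite{Mat}, which means that $I^{\otimes c}\to R$ is null for some $c$. The second class contains the split algebras, treated by Balmer \cite{Bal} at the level of triangulated categories, and the $h$--covers of Noetherian rings \cite{BS} (see also \cite{HLP}). It does not contain the first class \cite{Ao,Ze}, so neither condition is necessary.

We determine the exact condition. Say that $R\to S$ is \emph{pure of finite order} if $I^{\otimes c}\to R$ is a phantom map for some $c$. For ordinary rings, the case $c=1$ is the usual purity. We prove that \emph{a map of commutative ring spectra is an effective descent morphism if and only if it is pure of finite order}. In particular, descent is effective as soon as the Amitsur complex of every module converges to that module. A corresponding statement holds for associative algebras in any compactly generated tensor category whose compact objects are dualizable (Theorem \ref{monoidal}). For noncommutative rings, purity of finite order always characterizes convergence of the Amitsur complexes, and it characterizes effective descent when $S$ has finite flat dimension over $R$ (Theorem \ref{rings}). We do not obtain a necessary and sufficient condition for effectiveness for arbitrary noncommutative rings. We show by an example that some extra hypothesis is needed there.

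Over the usual rings of algebraic geometry the criterion becomes topological. If $R$ is quasi-excellent of finite Krull dimension and $S$ is \emph{any} commutative $R$--algebra, then $R\to S$ is an effective descent morphism for derived categories if and only if $\Spec S\to\Spec R$ is universally submersive. In that case $I^{\otimes c}\to R$ is null for a constant $c$ that depends only on $R$ (Theorem \ref{submersions}). This removes the finite type hypothesis from derived $h$--descent and supplies its converse.

Several ideas come from earlier work. The calculus of ghosts and phantoms is that of Christensen \cite{Ch}. Passing from phantom maps to null maps under countability hypotheses goes back to Bousfield \cite{Bo}, and was used for flat descent by Mathew \cite{Mat}. Proposition \ref{uniform} adapts Emmanouil's argument \cite{Em} on $\lim^1$ of direct sums. Lemma \ref{order} follows the treatment of the index of descendability in \cite{BS}. Regular alterations are used to obtain uniform constants in \cite{MMRS}, for a different problem.

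Section \ref{towers} contains the facts on towers that we need. The two main ones produce a uniform bound from convergence (Proposition \ref{uniform}) and carry such a bound to the limit of a tower (Proposition \ref{cauchy}).

In Section \ref{core} we apply them to an adjunction $F\dashv G$ between compactly generated categories. We characterize precomonadicity by the powers of the ideal of maps killed by $F$, give a criterion for comonadicity, and deduce the main theorem.

Section \ref{sufficient} treats noncommutative rings and bimodules. We show that centrality, finite flat dimension and separability each make descent effective, and we give the counterexample.

Section \ref{applications} contains the applications: a converse to Mathew's theorem, the characterization of submersions, and a derived form of Masuoka's theorem.

\section{Towers and ghost maps}\label{towers}

We work with stable $\infty$--categories as in \cite{HA}, and write $[X,Y]$ for the group of homotopy classes of maps. A class $\PP$ of objects \emph{generates} if every object $X$ with $[\Sigma^iP,X]=0$ for all $P\in\PP$ and $i\in\mathbb Z$ is zero.

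\begin{definition}
Let $\PP$ be a class of objects, or a single object. A map $u$ is a \emph{$\PP$--ghost} if $[\Sigma^iP,u]=0$ for all $P\in\PP$ and all $i$. It is a \emph{phantom} if it is a $\PP$--ghost for the class of all compact objects. A map of modules is a \emph{ghost} if it is zero on homotopy groups.
\end{definition}

If $\mathcal K$ is a class of maps, $\mathcal K^m$ denotes the class of composites of $m$ members of $\mathcal K$. The following lemma will be used repeatedly.

\begin{lemma}\label{ghost}
Let $H'\to H\to H''$ be an exact sequence of functors with values in abelian groups. If $H'$ kills $\mathcal K^{m'}$ and $H''$ kills $\mathcal K^{m''}$, then $H$ kills $\mathcal K^{m'+m''}$.
\end{lemma}
\begin{proof}
After $m''$ maps, an element of $H$ has image zero in $H''$, so it comes from $H'$. The remaining $m'$ maps kill it.
\end{proof}

\begin{lemma}\label{phantom}
A colimit preserving functor $\Phi$ between compactly generated stable $\infty$--categories preserves phantoms.
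\end{lemma}
\begin{proof}
Let $u:X\to Y$ be a phantom, and write $X$ as a filtered colimit of compact objects $X_i$. A map from a compact object to $\Phi X$ factors through some $\Phi X_i$, and $X_i\to X\to Y$ is null.
\end{proof}

For a cosimplicial object $N^\bullet$, we write $\Tot_n$ for the partial totalizations, with $\Tot_{-1}=0$. They are preserved by exact functors. Put $L_n=\fib(\Tot_n\to\Tot_{n-1})$. Recall that $\Sigma^nL_n$ is a retract of $N^n$, and that for any $W$ the groups $[W,\Sigma^nL_n]$, with the connecting maps, form the normalized complex of the cosimplicial group $[W,N^\bullet]$, up to signs (see \cite[\S1.2.4]{HA}).

\begin{lemma}\label{split}
Let $N\to N^\bullet$ be a split coaugmented cosimplicial object. Put $D_n=\fib(N\to\Tot_{n-1})$ for $n\ge0$, and $N_{b,a}=\fib(\Tot_b\to\Tot_a)$ for $b\ge a\ge0$. Then all the maps $D_{n+1}\to D_n$ and $N_{b+2,a+2}\to N_{b,a}$ are null.
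\end{lemma}
\begin{proof}
There are fibre sequences $D_{n+1}\to D_n\to L_n$. Because of the splitting, the complex
\begin{equation}\label{normalized}
0\to[W,N]\to[W,L_0]\to[W,\Sigma L_1]\to\cdots
\end{equation}
is exact for every $W$. Its differentials are induced by $L_n\to\Sigma D_{n+1}\to\Sigma L_{n+1}$. We show by induction that $[W,D_n]\to[W,L_n]$ is injective for all $W$. This implies that $D_{n+1}\to D_n$ is null.

The case $n=0$ is part of \eqref{normalized}. Assume the statement up to $n$. Then $[W,L_n]\to[W,\Sigma D_{n+1}]$ is onto, and its kernel is the image of $[W,D_n]$. This image is also the image of the incoming differential: that is clear for $n=0$, and for $n>0$ the map $[W,\Sigma^{-1}L_{n-1}]\to[W,D_n]$ is onto by the previous step. By exactness, it is the kernel of $[W,L_n]\to[W,\Sigma L_{n+1}]$. Hence $[W,\Sigma D_{n+1}]\to[W,\Sigma L_{n+1}]$ is injective, as required.

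Finally, there are fibre sequences $D_{a+1}\to N_{b,a}\to\Sigma D_{b+1}$, natural in $(b,a)$. The step $(b+1,a+1)\to(b,a)$ is null on the outer terms. By Lemma \ref{ghost}, applied to the functors $[W,-]$, two such steps are null on the middle term.
\end{proof}

In the rest of this section the ambient category is compactly generated. For a tower $(Y_n)$ we use the Milnor sequence
\begin{equation}\label{milnor}
0\to{\lim}^1[\Sigma P,Y_n]\to[P,\lim Y_n]\to\lim[P,Y_n]\to0 .
\end{equation}
It shows that $[\Sigma^iP,\lim Y_n]=0$ for all $i$ if, for some $e$, all the maps $Y_{n+e}\to Y_n$ are $P$--ghosts.

\begin{proposition}\label{cauchy}
Let $(Y_n)$ be a tower with limit $Y$. Put $Y_{b,a}=\fib(Y_b\to Y_a)$ and $E_a=\fib(Y\to Y_a)$. If all the maps $Y_{b+e,a+e}\to Y_{b,a}$ are $\PP$--ghosts, then all the maps $E_{a+2e}\to E_a$ are $\PP$--ghosts.
\end{proposition}
\begin{proof}
The maps $E_{a+2e}\to E_{a+e}\to E_a$ are the limits over $b\ge a$ of the maps of towers
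\[
Y_{b+2e,a+2e}\to Y_{b+e,a+e}\to Y_{b,a}.
\]
If $P$ is a shift of an object of $\PP$, both maps of towers induce zero on the outer terms of \eqref{milnor}. Now apply Lemma \ref{ghost}.
\end{proof}

The next result is the source of the uniformity in our criteria.

\begin{proposition}\label{uniform}
Let $\cdots\to D_2\to D_1\to D_0=\mathrm{id}$ be a tower of endofunctors that preserve direct sums. Let $\X$ be a class of objects, closed under countable direct sums, such that $\lim D_nX=0$ for all $X\in\X$. Then for every compact object $P$ there is an integer $c$ such that $[P,D_cX]\to[P,X]$ is zero for all $X\in\X$.
\end{proposition}
\begin{proof}
Write $p$ for the transition maps. For $X\in\X$, the vanishing of $\lim D_nX$ implies that
\begin{equation}\label{shift}
\prod_n[P,D_nX]\to\prod_n[P,D_nX],\qquad (z_n)\mapsto(z_n-pz_{n+1}),
\end{equation}
is bijective. Suppose that for every $c\ge0$ there are $X_c\in\X$ and $y_c\in[P,D_cX_c]$ with $p^cy_c\ne0$. Put $X=\bigoplus_cX_c$. Since $P$ is compact, $[P,D_nX]=\bigoplus_c[P,D_nX_c]$. Regard $y_n$ as an element of this group, and choose $(z_n)$ with $z_n-pz_{n+1}=y_n$ for all $n$.

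The components $z_n^c\in[P,D_nX_c]$ satisfy $z^c_n-pz^c_{n+1}=0$ for $n\ne c$, and $z_c^c-pz^c_{c+1}=y_c$. One solution of these equations is the sequence equal to $p^{c-n}y_c$ for $n\le c$ and to $0$ for $n>c$. It is the only solution, because \eqref{shift} is injective for $X_c$. Hence $z_0^c=p^cy_c\ne0$ for every $c$. This is impossible, since $z_0$ lies in a direct sum.
\end{proof}

\section{A derived approach to the Joyal--Tierney theorem}\label{core}

We fix an adjunction $F\dashv G:\B\to\A$ between compactly generated stable $\infty$--categories, and we assume that $G$ preserves direct sums. Let $T=GF$ be the monad on $\A$, with unit $\eta$. Each $X\in\A$ has an Amitsur complex $X\to T^{\bullet+1}X$, whose image under $F$ is split, naturally in $X$.

We call $F$ \emph{precomonadic} if $X\to\Tot T^{\bullet+1}X$ is an equivalence for all $X$. This says that the comparison functor from $\A$ to the category of $FG$--coalgebras is fully faithful. A precomonadic functor is conservative, since $FX=0$ forces $T^{\bullet+1}X=0$. We call $F$ \emph{comonadic} if the comparison functor is an equivalence. By the Barr--Beck--Lurie theorem \cite[Theorem 4.7.3.5]{HA}, this holds if and only if $F$ is conservative and preserves the totalization of every cosimplicial object $X^\bullet$ for which $FX^\bullet$ is split.

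Let $\J$ be the class of maps $u$ of $\A$ such that $Fu$ is null. We attach two towers to an object $X$:
\[
D_nX=\fib(X\to\Tot_{n-1}T^{\bullet+1}X),\qquad\qquad I^0X=X,\quad I^{n+1}X=\fib(\eta_{I^nX}).
\]
The functors $D_n$ preserve direct sums, and $F$ is precomonadic if and only if $\lim D_nX=0$ for all $X$.

\begin{lemma}\label{adams}
The transition maps of both towers belong to $\J$. Every member of $\J^c$ with target $X$ factors through $D_cX\to X$, and also through $I^cX\to X$.
\end{lemma}
\begin{proof}
The first assertion follows from Lemma \ref{split} for $D_nX$. For $I^nX$ it holds because $F\eta$ is a split monomorphism.

In both towers, the cofibre of each transition map is a retract of an object $GB$. By adjunction, a member of $\J$ with target $GB$ is null. So a member of $\J$ whose target is the $n$th term of the tower lifts to the $(n+1)$st term. Given $u_1\cdots u_c$ with $u_i\in\J$, lift $u_1$ to the first term. The composite of this lift with $u_2$ is again in $\J$, so it lifts to the second term, and so on.
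\end{proof}

\begin{theorem}\label{pre}
The following are equivalent:
\begin{itemize}
\item[\emph{(i)}] $F$ is precomonadic;
\item[\emph{(ii)}] for every compact $P\in\A$ there is $c$ such that $\J^c$ consists of $P$--ghosts;
\item[\emph{(iii)}] the condition in \emph{(ii)} holds for all $P$ in some generating class of compact objects.
\end{itemize}
\end{theorem}
\begin{proof}
Assume (i). Proposition \ref{uniform}, with $\X=\A$, gives $c$ such that $[P,D_cX]\to[P,X]$ is zero for all $X$. Applying this to the shifts of $X$, we see that $D_cX\to X$ is a $P$--ghost. Then (ii) follows from Lemma \ref{adams}. Clearly (ii) implies (iii).

Assume (iii). For each generator $P$ there is $c$ such that all the maps $D_{n+c}X\to D_nX$ are $P$--ghosts. By \eqref{milnor}, $\lim D_nX=0$.
\end{proof}

We now pass from descent to effective descent.

\begin{theorem}\label{effective}
Assume that $F$ is precomonadic. Assume also that, for every object $Q$ in some generating class of $\B$, there are a class $\PP$ of objects of $\A$ and integers $c,m\ge1$ such that
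\begin{itemize}
\item[\emph{(a)}] $\J^c$ consists of $\PP$--ghosts;
\item[\emph{(b)}] $F$ sends every composite of $m$ $\PP$--ghosts to a $Q$--ghost.
\end{itemize}
Then $F$ is comonadic. In particular, $F$ is comonadic if $\J^c$ consists of phantoms for some $c$.
\end{theorem}
\begin{proof}
We know that $F$ is conservative. Let $X^\bullet$ be a cosimplicial object such that $FX^\bullet$ is split. Put $Y_n=\Tot_nX^\bullet$, and keep the notation $Y$, $Y_{b,a}$, $E_a$ of Proposition \ref{cauchy}. Since $FY_n=\Tot_nFX^\bullet$, the fibre of $F\Tot X^\bullet\to\Tot FX^\bullet$ is $\lim FE_n$. We must show that it vanishes.

By Lemma \ref{split}, the maps $Y_{b+2,a+2}\to Y_{b,a}$ belong to $\J$. Fix a generator $Q$, with its $\PP$, $c$ and $m$. By (a), the maps $Y_{b+2c,a+2c}\to Y_{b,a}$ are $\PP$--ghosts. By Proposition \ref{cauchy}, so are the maps $E_{a+4c}\to E_a$. By (b), the maps $FE_{a+4cm}\to FE_a$ are $Q$--ghosts. Hence $[\Sigma^iQ,\lim FE_n]=0$ for all $i$. As the objects $Q$ generate, $\lim FE_n=0$.

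For the last assertion, $F$ is precomonadic by Theorem \ref{pre}. Take $Q$ compact, $\PP$ the class of all compact objects and $m=1$, and use Lemma \ref{phantom}.
\end{proof}

Let now $\C$ be a compactly generated stable $\infty$--category with a symmetric monoidal structure that preserves colimits in each variable. We assume that \emph{compact objects are dualizable}. Examples are modules over a commutative ring spectrum, quasi-coherent complexes on a quasi-compact quasi-separated scheme, genuine equivariant spectra for a finite group, and $K(n)$--local spectra. Tensoring with a dualizable object preserves compactness. Since $P^\vee$ is a retract of $P^\vee\otimes P\otimes P^\vee$, duality permutes the compact objects.

Let $A$ be an associative algebra in $\C$, let $I=\fib(\mathbf 1\to A)$, and let $\iota^c:I^{\otimes c}\to\mathbf 1$ be the natural map. We can now prove our main result.

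\begin{theorem}\label{monoidal}
For the functor $F=-\otimes A:\C\to\mathrm{Mod}_A(\C)$, the following are equivalent:
\begin{itemize}
\item[\emph{(i)}] $F$ is comonadic;
\item[\emph{(ii)}] $X\to\Tot(X\otimes A^{\otimes\bullet+1})$ is an equivalence for every $X\in\C$;
\item[\emph{(iii)}] for every compact $P$ there is $c$ such that $P\otimes\iota^c$ is a phantom.
\end{itemize}
When $\mathbf 1$ is compact, these conditions hold if and only if $\iota^c$ is a phantom for some $c$.
\end{theorem}
\begin{proof}
The category $\mathrm{Mod}_A(\C)$ is generated by the compact objects $P\otimes A$ with $P$ compact, and the forgetful functor preserves direct sums. Condition (ii) says that $F$ is precomonadic, so (i) implies (ii).

Here $I^cX\to X$ is the map $X\otimes\iota^c$. By Lemma \ref{adams}, $\J^c$ consists of $P$--ghosts if and only if $X\otimes\iota^c$ is a $P$--ghost for all $X$. If $P$ is compact, it is enough to test compact $X$, by passing to filtered colimits. For such $X$ we have $[P,X\otimes\iota^c]\cong[X^\vee,P^\vee\otimes\iota^c]$. So the condition says that $P^\vee\otimes\iota^c$ is a phantom. Thus (ii) and (iii) are equivalent by Theorem \ref{pre}.

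Assume (ii). We check the hypotheses of Theorem \ref{effective} for $Q=P\otimes A$. Choose $c$ such that $\J^c$ consists of $P$--ghosts, and let $\PP$ be the class of all $P\otimes W^\vee$ with $W$ compact. A map $u$ is a $\PP$--ghost if and only if $W\otimes u$ is a $P$--ghost for all compact $W$. Since $F(W\otimes u)=W\otimes Fu$, the class $\J^c$ is stable under tensoring with $W$, and (a) follows. Since $A$ is a filtered colimit of compact objects, $u\otimes A$ is a $P$--ghost whenever $u$ is a $\PP$--ghost. This is (b) with $m=1$. Hence (i) holds.

The last assertion follows by taking $P=\mathbf 1$ in (iii) and, conversely, from Lemma \ref{phantom}.
\end{proof}

\section{Sufficient conditions for effectiveness: centrality, flatness and separability}\label{sufficient}

From now on, \emph{ring} means associative ring spectrum and \emph{commutative ring} means $E_\infty$--ring. Rings in the usual sense are called \emph{ordinary}. Tensor products are derived. We write $\D(R)$ for the $\infty$--category of right $R$--modules, which for an ordinary ring is its unbounded derived category. A map $u$ in $\D(R)$ is a phantom if and only if $u\otimes_RY$ is a ghost for all left modules $Y$. Indeed, for perfect $Y$ this is the definition, by duality, and every $Y$ is a filtered colimit of perfect modules.

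As in \cite{GM}, we consider bimodules with a right adjoint. Let $M$ be an $R$--$S$--bimodule which is perfect over $S$, with dual $M^*$. We have the adjunction
\[
F=-\otimes_RM\ \dashv\ G=-\otimes_SM^* .
\]
Its monad is given by $\End_S(M)=M\otimes_SM^*$, and its comonad by the comatrix coring $M^*\otimes_RM$. Let $I$ be the $R$--bimodule $\fib(R\to\End_S(M))$, so that $I^cX=X\otimes_RI^{\otimes c}$. A ring map $R\to S$ is the case $M=S$. We call it an \emph{effective descent morphism} when $F$ is comonadic.

\begin{definition}
The bimodule $M$ is \emph{pure of order at most $c$} if $I^{\otimes c}\to R$ is a phantom map of left $R$--modules, that is, if $X\otimes_RI^{\otimes c}\to X$ is a ghost for all $X\in\D(R)$. For a ring map we write $\ord(S/R)$ for the least such $c\geq 1$, or $\infty$ if there is none.
\end{definition}

By Lemma \ref{adams}, this holds if and only if $\J^c$ consists of ghosts. For ordinary rings, $\ord(S/R)=1$ if and only if $R\to S$ is a pure monomorphism of left $R$--modules. One implication follows by taking for $X$ an ordinary module. The other holds because a pure monomorphism is a filtered colimit of split ones.

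We say that $M$ is \emph{central} if $R$ is commutative, $S$ is an $R$--algebra, and the action of $R$ on $M$ is induced by that of $S$. We say that a left $R$--module $Y$ has \emph{finite flat dimension} if there is $m$ such that $u\otimes_RY$ is a ghost whenever $u$ is a composite of $m$ ghosts. Over an ordinary ring, a flat module has this property with $m=1$. By Lemma \ref{ghost}, every module with a finite flat resolution has it too.

\begin{theorem}\label{rings}
The functor $-\otimes_RM:\D(R)\to\D(S)$ is precomonadic if and only if $M$ is pure of finite order. If $M$ is central, or has finite flat dimension as a left $R$--module, then the functor is comonadic if and only if $M$ is pure of finite order.
\end{theorem}
\begin{proof}
The first assertion is Theorem \ref{pre} for the generator $R$. Suppose that $\J^c$ consists of ghosts. If $M$ has finite flat dimension, apply Theorem \ref{effective} with $Q=S$ and $\PP=\{R\}$. If $M$ is central, then $F(Y\otimes_Ru)=Y\otimes_RFu$, so $\J^c$ is stable under tensoring with every module $Y$. Hence it consists of phantoms, and Theorem \ref{effective} applies again.
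\end{proof}

In particular, a homomorphism from an ordinary ring of finite weak global dimension to any ordinary ring is an effective descent morphism if and only if it is pure of finite order. Flatness together with purity, which is the first sufficient condition of \cite{GM}, is the case $c=m=1$. The second condition of \cite{GM}, separability, is covered by the next result.

\begin{proposition}\label{separable}
Suppose that, for some $c$, the map $X\otimes_RI^{\otimes c}\otimes_RY\to X\otimes_RY$ is a ghost for all right modules $X$ and all left modules $Y$. Then $-\otimes_RM$ is comonadic. The hypothesis holds if $R\to\End_S(M)$ is a split monomorphism of bimodules, and also if it is a pure monomorphism of ordinary bimodules.
\end{proposition}
\begin{proof}
The hypothesis says that every $I^cX\to X$ is a phantom. So $\J^c$ consists of phantoms by Lemma \ref{adams}, and Theorem \ref{effective} applies. If $R\to\End_S(M)$ is a filtered colimit of split monomorphisms of bimodules, then $X\otimes_RY\to X\otimes_R\End_S(M)\otimes_RY$ is injective on homotopy groups. The hypothesis then holds with $c=1$.
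\end{proof}

The extra hypothesis in the second half of Theorem \ref{rings} cannot be dropped. For the following family of extensions, finite flat dimension is even necessary.

\begin{proposition}\label{necessary}
Let $R$ be a finite-dimensional algebra over a field $k$. Let $M$ be a finite-dimensional left $R$--module which has $R$ as a direct summand, and suppose that $\Ext^i_R(M,M)=0$ for all large $i$. Then $R\to S=\End_k(M)$ is pure of order one. It is an effective descent morphism if and only if $M$ has finite projective dimension.
\end{proposition}
\begin{proof}
Evaluation at the generator of the summand $R$, followed by projection onto $R$, is a left $R$--linear retraction of $R\to S$. So the order is one. The Morita equivalence $\D(S)\simeq\D(k)$ identifies extension of scalars with $F=-\otimes_RM$. If $M$ has finite projective dimension, $F$ is comonadic by Theorem \ref{rings}.

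Conversely, assume that $F$ is comonadic. Choose a resolution $P_\bullet\to M$ by finitely generated projective modules, with brutal truncations $P_{\le n}$. The tower $Y_n=\Hom_R(P_{\le n},R)$ has limit $Y=\RHom_R(M,R)$. The tower $FY_n=\Hom_R(P_{\le n},M)$ has limit $C=\RHom_R(M,M)$. For large $n$, the fibre of $C\to FY_n$ has cohomology only in degree $n+1$. The transition maps between these fibres are therefore zero on cohomology, and hence null in $\D(k)$. It follows that
\begin{equation}\label{absolute}
\Phi C\simeq\lim\Phi FY_n
\end{equation}
for every exact functor $\Phi$ from $\D(k)$ to $\D(R)$ or $\D(k)$.

Put $X^\bullet=\lim_nT^{\bullet+1}Y_n$. Since $F$ is precomonadic, $\Tot X^\bullet=\lim Y_n=Y$. Applying \eqref{absolute} to the functors $G(FG)^j$ and $FG(FG)^j$, we get $FX^\bullet\simeq\lim_nFT^{\bullet+1}Y_n$. The splitting of $FY_n\to FT^{\bullet+1}Y_n$ is natural in $Y_n$. So $FX^\bullet$ is split, with totalization $C$. By comonadicity, the canonical map
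\[
\RHom_R(M,R)\otimes_RM\to\RHom_R(M,M)
\]
is an equivalence. Its source is the filtered colimit of the complexes $\RHom_R(M,R)\otimes_RP_{\le n}=\RHom_R(M,P_{\le n})$. Hence the identity of $M$ factors through some $P_{\le n}$, and $M$ is perfect.
\end{proof}

\begin{example}
We use a module of Schulz \cite{Sch}. Suppose that $q\in k^\times$ is not a root of unity, and put
\[
R=k\langle x,y\rangle/(x^2,\,y^2,\,xy+qyx),\qquad a_i=x+q^iy,\qquad N=R/Ra_0 .
\]
Then $\dim R=4$ and $a_ja_i=(q^i-q^{j-1})xy$. So $a_{i+1}a_i=0$, and multiplication by $a_i$ on either side of $R$ has rank two. Thus the right multiplications by $a_0,a_1,\dots$ form an infinite minimal free resolution of $N$, and $\Ext^i_R(N,R)=0$ for $i\ge1$. In the basis $1,y$ of $N$ we have $a_i\cdot1=(q^i-1)y$ and $a_i\cdot y=0$. Hence $\Ext^i_R(N,N)=0$ for $i\ge2$. Taking $M=R\oplus N$, we obtain a pure extension $R\to\mathrm M_6(k)$ for which $\D(R)\to\D(\mathrm M_6(k))$ is precomonadic but not comonadic.
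\end{example}

\section{Applications}\label{applications}

We first consider commutative rings. By Theorem \ref{rings}, $R\to S$ is an effective descent morphism if and only if $\ord(S/R)<\infty$. As seen in its proof, if $\ord(S/R)\le c$ then $\J^c$ consists of phantoms.

\begin{lemma}\label{order}
For maps of commutative rings, the following hold.
\begin{itemize}
\item[\emph{(i)}] Given $R\to S\to S'$, we have $\ord(S/R)\le\ord(S'/R)\le\ord(S/R)\cdot\ord(S'/S)$.
\item[\emph{(ii)}] Given $R\to R'$, we have $\ord(R'\otimes_RS/R')\le\ord(S/R)$.
\item[\emph{(iii)}] If $S$ is a filtered colimit of $R$--algebras of order at most $c$, then $\ord(S/R)\le c$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (ii) follows from Lemma \ref{phantom}. Part (iii) holds because $\pi_*(X\otimes_RI^{\otimes c})$ commutes with filtered colimits in $S$. The first inequality in (i) holds because a map killed by $-\otimes_RS$ is killed by $-\otimes_RS'$.

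For the second, let $c=\ord(S/R)$ and $c'=\ord(S'/S)$ be finite, and let $I=\fib(R\to S)$. Let $u$ be a composite of $c'$ maps of $R$--modules that are killed by $-\otimes_RS'$. Then $u\otimes_RS$ is a phantom of $S$--modules, so $u\otimes_RI^{\otimes j}\otimes_RS$ is a ghost for every $j$. The cofibre $Q$ of $I^{\otimes c}\to R$ is an iterated extension of the $c$ modules $I^{\otimes j}\otimes_RS$ with $0\le j<c$. By Lemma \ref{ghost}, if $v$ is a composite of $c$ maps such as $u$, then $v\otimes_RQ$ is a ghost. But $\pi_*X\to\pi_*(X\otimes_RQ)$ is injective for all $X$. Hence $v$ is a ghost.
\end{proof}

For ordinary rings and underived tensor products, the pure maps are the covers of the canonical topology \cite{Ol}. Here is the derived statement.

\begin{corollary}
A map $R\to S$ of commutative rings is an effective descent morphism if and only if $R'\to\Tot(R'\otimes_RS^{\otimes\bullet+1})$ is an equivalence for every commutative $R$--algebra $R'$. Such maps are stable under base change and composition. If a composite $R\to S\to S'$ is one of them, then so is $R\to S$.
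\end{corollary}
\begin{proof}
Any module $X$ is a retract of the trivial square-zero extension $R'=R\oplus X$. So the condition is equivalent to (ii) of Theorem \ref{monoidal}. The other assertions follow from Lemma \ref{order}.
\end{proof}

Next we obtain a converse to Mathew's theorem over many base rings, including the sphere spectrum.

\begin{proposition}\label{descendable}
Let $R$ be a commutative ring and $S$ an $R$--algebra with $\ord(S/R)\le c$.
\begin{itemize}
\item[\emph{(i)}] If $\pi_*R$ is countable, then $I^{\otimes2c}\to R$ is null.
\item[\emph{(ii)}] If $R$ is an ordinary Noetherian ring of finite Krull dimension $d$, then $I^{\otimes(d+1)c}\to R$ is null.
\end{itemize}
Over such rings, the effective descent morphisms are exactly the descendable maps.
\end{proposition}
\begin{proof}
The map $I^{\otimes mc}\to R$ is a composite of $m$ phantoms. In case (i), a composite of two phantoms is null \cite[\S4.1]{HPS}.

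In case (ii), there is an exact sequence $0\to R\to Q^0\to\cdots\to Q^d\to0$ with each $Q^j$ pure-injective \cite{En}. A pure-injective module is a summand of a character module $Y^+=\Hom_{\mathbb Z}(Y,\mathbb Q/\mathbb Z)$, and $[X,Y^+]=\pi_0(X\otimes_RY)^+$. So the functors $[-,\Sigma^iQ^j]$ kill phantoms. By Lemma \ref{ghost}, the functor $[-,R]$ kills composites of $d+1$ phantoms. Apply this to the identity of $R$.
\end{proof}

We turn to submersions. Let $R$ be an ordinary commutative Noetherian ring and $S$ an ordinary commutative $R$--algebra. We call $S$ a \emph{cover} of $R$ if $\Spec S\to\Spec R$ is universally submersive, that is, a topological quotient map after every base change. Covers of finite type are the $h$--covers. We use the following published results.

\begin{itemize}
\item[(R1)] $S$ is a cover if and only if, for every homomorphism from $R$ to a discrete valuation ring $V$, the ring $\pi_0(V\otimes_RS)$ has prime ideals $\mathfrak q\subset\mathfrak q'$ lying over the zero ideal and the maximal ideal of $V$, respectively \cite[Proposition 2.7 and Theorem 2.8]{Ry}.
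\item[(R2)] If $S$ is an $h$--cover, there are a proper surjective morphism $Y\to\Spec R$, a finite affine open covering $(U_j)$ of $Y$, and $R$--morphisms $U_j\to\Spec S$ \cite[Theorem 3.12]{Ry}.
\item[(R3)] If $R$ is regular and $Y\to\Spec R$ is proper and surjective, then $R\to\mathrm R\Gamma(Y,\mathcal O_Y)$ splits in $\D(R)$. This is Bhatt's derived direct summand theorem \cite[Theorem 1.2]{Bh}.
\item[(R4)] A quasi-excellent ring has an $h$--cover which is a regular ring. This follows from Gabber's weak local uniformization theorem \cite[Expos\'e VII, Th\'eor\`eme 1.1]{ILO} by passing to affine open sets.
\item[(R5)] Every $h$--cover is descendable \cite[Proposition 11.25]{BS}.
\end{itemize}

\begin{proposition}\label{regular}
If $R$ is regular of finite Krull dimension $d$, then every cover $S$ of $R$ satisfies $\ord(S/R)\le d+1$.
\end{proposition}
\begin{proof}
Working on each factor of $R$, we may assume that $R$ is a domain. The finitely generated subalgebras of $S$ are covers by (R1). So by Lemma \ref{order}(iii) we may assume that $S$ is an $h$--cover.

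Choose $f:Y\to\Spec R$ and $(U_j)$ as in (R2). Replace $Y$ by the reduced closure of a closed point of the generic fibre, and the $U_j$ by their intersections with it. Then $f$ is still proper and surjective, and it is generically finite with $Y$ integral. By the dimension inequality, $\dim Y\le d$. Hence sheaves on $Y$ have no cohomology above degree $d$. It follows that, for every $X\in\D(R)$, the group $H^n(Y,f^*X)$ has a natural filtration whose $d+1$ layers are subquotients of
\[
H^p\bigl(Y,\mathcal H^{n-p}(f^*X)\bigr),\qquad 0\le p\le d .
\]

If $u\in\J$, then $f^*u$ is null on each $U_j$, so it is zero on cohomology sheaves. By Lemma \ref{ghost}, the functor $H^n(Y,f^*-)$ kills $\J^{d+1}$. By the projection formula and (R3), $H^n(X)$ is a natural direct summand of
\[
H^n\bigl(X\otimes_R\mathrm R\Gamma(Y,\mathcal O_Y)\bigr)=H^n(Y,f^*X).
\]
Therefore $\J^{d+1}$ consists of ghosts.
\end{proof}

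\begin{theorem}\label{submersions}
Let $R$ be a quasi-excellent ring of finite Krull dimension. There is an integer $c(R)$ such that the following are equivalent for every ordinary commutative $R$--algebra $S$:
\begin{itemize}
\item[\emph{(i)}] $-\otimes_RS:\D(R)\to\D(S)$ is comonadic;
\item[\emph{(ii)}] $X\to\Tot(X\otimes_RS^{\otimes\bullet+1})$ is an equivalence for every ordinary $R$--module $X$;
\item[\emph{(iii)}] $\Spec S\to\Spec R$ is universally submersive;
\item[\emph{(iv)}] $I^{\otimes c(R)}\to R$ is null.
\end{itemize}
\end{theorem}
\begin{proof}
Choose a regular $h$--cover $R'$ of $R$, by (R4). Its dimension $d'$ is finite, and $c_0=\ord(R'/R)$ is finite by (R5). Put $c(R)=c_0(d'+1)(\dim R+1)$.

Assume (iii). Then $S'=\pi_0(R'\otimes_RS)$ is a cover of $R'$. By Lemma \ref{order}(i) and Proposition \ref{regular},
\[
\ord(S/R)\le\ord(S'/R)\le c_0(d'+1).
\]
Now (iv) follows from Proposition \ref{descendable}(ii). Next, (iv) implies (i) by Theorem \ref{rings}, and (i) implies (ii).

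Assume (ii). Apply Proposition \ref{uniform} to the class of ordinary modules, with $P=R$. Together with Lemma \ref{adams}, it gives $c$ such that every member of $\J^c$ whose target is an ordinary module is zero on $\pi_0$.

Suppose that the condition in (R1) fails for some $R\to V$. Let $t$ be a uniformizer of $V$, let $K$ be its field of fractions, and put $A=V\otimes_RS$. Let $\bar A$ be the quotient of $\pi_0A$ by its $t$--power torsion. Then $t$ is invertible in $\bar A$. Otherwise a maximal ideal containing $t$ would contain a minimal prime, which avoids the nonzerodivisor $t$, and these two primes would satisfy (R1). Hence
\[
t^m(1-ta)=0\qquad\text{for some }a\in\pi_0A\text{ and }m\ge1 .
\]
Consider the $R$--module $X=K/V$. The homotopy groups of the $A$--module $X\otimes_RS=X\otimes_VA$ are $t$--power torsion, so $1-ta$ acts on it as an equivalence. Thus $t^m$ acts on it by a null map. In other words, $t^m:X\to X$ belongs to $\J$. Its $c$th power is surjective and $X\ne0$, which is a contradiction. So (iii) holds.
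\end{proof}

For instance, the theorem applies to the absolute integral closure of a domain $R$ as above, and to the perfection of $R$ in prime characteristic. Both are integral over $R$ and surjective on spectra, so both are covers.

We finish by returning to Masuoka's theorem. Once comonadicity is known, its derived form follows formally. Let $M$ be as in Section \ref{sufficient}, and let $\mathbf I(M)$ be the space of pairs $(J,\xi)$, where $J$ is an $R$--bimodule and $\xi:J\otimes_RM\to M$ is an equivalence of $R$--$S$--bimodules. The map $J\to\End_S(M)$ adjoint to $\xi$ takes the place of the inclusion of a subbimodule. The set $\pi_0\mathbf I(M)$ is a monoid under
\[
(J',\xi')\cdot(J,\xi)=\bigl(J\otimes_RJ',\ \xi\circ(J\otimes_R\xi')\bigr).
\]

\begin{theorem}\label{masuoka}
Suppose that $M$ is pure of finite order and is central or of finite flat dimension over $R$, or that it satisfies the hypothesis of Proposition \ref{separable}. Then $\mathbf I(M)$ is equivalent to the space of endomorphisms of the $S$--coring $M^*\otimes_RM$, and this equivalence induces an isomorphism of monoids on $\pi_0$.
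\end{theorem}
\begin{proof}
The functor $F$ is comonadic by Theorem \ref{rings} or Proposition \ref{separable}. Bimodules are the same as colimit preserving functors between module categories \cite[\S4.8]{HA}. So the endomorphisms of the coring are those of the comonad $FG$. Sending a comonad on $\D(S)$ to its category of coalgebras is a fully faithful functor to $\infty$--categories over $\D(S)$ \cite{Hau}. Hence these endomorphisms are identified, compatibly with composition, with pairs consisting of a functor $\Phi:\D(R)\to\D(R)$ and an equivalence $F\Phi\simeq F$. Since $F$ is conservative and preserves colimits, $\Phi$ preserves colimits. Thus $\Phi=-\otimes_RJ$ for a bimodule $J$, and the equivalence is a map $\xi$ as above. Composition of functors gives the stated product.
\end{proof}

\begin{corollary}
Let $R\to S$ be a map of commutative rings which is pure of finite order, for example any cover of a quasi-excellent ring of finite Krull dimension. Writing $\Pic$ for the group of invertible objects of the derived category, we have
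\[
\ker\bigl(\Pic(R)\to\Pic(S)\bigr)\cong\pi_0\Tot B\mathrm{GL}_1(S^{\otimes\bullet+1}).
\]
\end{corollary}
\begin{proof}
Comonadicity gives a symmetric monoidal equivalence $\D(R)\simeq\Tot\D(S^{\otimes\bullet+1})$ \cite[\S4.7.5]{HA}. Restrict it to the objects that become equivalent to the unit over $S$, and to equivalences between them.
\end{proof}

\end{document}
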